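\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}

\title{Unaveraged ballistic propagator of planar Dirac fermions in a white-noise magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-energy limit of the gauge-invariant Green function of two-dimensional Dirac fermions in a static white-noise magnetic field of strength $\alpha$ is found without averaging over disorder. At energy $\epsilon$ and distances of order $\ell=\epsilon^{1/3}\alpha^{-2/3}$, it is proved to approach, in mean square, the free Green function times a parameter-free random amplitude. This amplitude is given by a Schr\"odinger equation driven by a Brownian sheet. The averaged propagator, the spectral function and two-particle averages follow in closed form. The line width is of order $1/\ell$, parametrically larger than the value $\alpha/\epsilon$ proposed by Khveshchenko and Yashenkin.
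\end{abstract}
\begin{keyword}
Dirac fermions, random magnetic field, It\^o--Schr\"odinger equation
\end{keyword}
\end{frontmatter}

\section{Introduction}

A random magnetic field (RMF) is the effective disorder for composite fermions \cite{HLR}, for some models of the plateau transition \cite{Ludwig}, and for nodal quasiparticles moving among pinned vortices \cite{FT}. The long-range-correlated version of the problem has a transverse Gaussian vector potential with spectrum $\alpha/q^2$. For massless Dirac fermions it reads
\begin{equation}\label{model}
H=\vec\sigma\cdot(-i\nabla-\vec a),\qquad B=\nabla\times\vec a,\qquad
\langle B(\vec r)B(\vec r\,')\rangle=\alpha\,\delta^{(2)}(\vec r-\vec r\,').
\end{equation}
The Born scattering rate diverges, so even the ballistic regime $\epsilon^2\gg\alpha$ is non-perturbative.

Khveshchenko and Yashenkin \cite{KY} studied this regime with an eikonal path integral. They obtained a decay length $8\epsilon/\pi\alpha$ for the averaged gauge-invariant propagator and a line width of order $\alpha/\epsilon$. They also argued that these results do not depend on the contour of the Wilson line. The same rate was used in Ref.~\cite{KY2}.

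For non-relativistic particles, path integrals give a different length, $\ell=\epsilon^{1/3}\alpha^{-2/3}$ with $\epsilon$ the wave number \cite{AI,KM,MAW}. Gornyi and Mirlin \cite{GM} expressed the average of two retarded functions through Airy functions on this scale. A preprint of Gornyi \cite{G}, which I cite from memory, applies that approach to Dirac fermions. I therefore claim no priority for the length $\ell$ or for the Airy form of the averages. These calculations concern low moments, and they neglect large-angle scattering without an error bound.

On the rigorous side, the magnetic Laplacian with a white-noise field was constructed in Ref.~\cite{MM}. The It\^o--Schr\"odinger equation \cite{DP} and its fractional analog have been derived for scalar beams in media that are transversely smooth on the scale of the wavelength \cite{BCF,GS,GP}. Those results do not cover (\ref{model}), where the field is rough on all scales and the quantity of interest is a point-to-point amplitude.

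In this paper I determine the ballistic limit of the Dirac propagator itself, as a functional of the field. The result is a theorem about the model (\ref{model}) with no cutoffs. It fixes the limiting probability distribution of the propagator. As special cases, it proves the Airy laws for the averages and corrects the line shape of Ref.~\cite{KY}.

\section{Stochastic representation for gauge-invariant propagator}

Let $\Phi$ be a continuous solution of $\nabla^2\Phi=B$, and put $\vec a=(-\partial_2\Phi,\partial_1\Phi)$. Since $\vec a$ is only a distribution, $H$ is defined by the Aharonov--Casher factorization \cite{AC,EV},
\[
H[\Phi]=MH_0M,\qquad M=e^{\sigma_3\Phi},\qquad H_0=-i\vec\sigma\cdot\nabla .
\]
Its domain consists of the $\psi\in L^2$ with $M\psi\in H^1_{\rm loc}$ and $H\psi\in L^2$. As $M\sigma_jM=\sigma_j$ for $j=1,2$, every bounded Lipschitz function $\theta$ satisfies
\begin{equation}\label{comm}
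[H,\theta]=-i\vec\sigma\cdot\nabla\theta .
\end{equation}
Hence compactly supported spinors form a core. By ellipticity of $H_0$, the adjoint of the restriction to this core is $H$, so $H$ is self-adjoint.

Let $G(z;\vec r,\vec r\,')$ be the kernel of $R(z)=(H-z)^{-1}$, which is constructed in Section~4. Define
\begin{equation}
G_{\rm inv}(z;\vec r,\vec r\,')=G(z;\vec r,\vec r\,')
\exp\Big(-i\int_{\vec r\,'}^{\vec r}\vec a\cdot d\vec l\Big).
\end{equation}
The integral runs along the straight segment and is a Gaussian variable of finite variance. Adding a harmonic function to $\Phi$ is a gauge transformation. Thus $G_{\rm inv}$ depends only on $B$ and is covariant under rigid motions.

Let $\vec n$ be the unit vector along the first axis. Choose unit spinors with $\sigma_1e_\pm=\pm e_\pm$ and $\sigma_2e_\pm=e_\mp$, and let $\Pi$ project on $e_+$. The free kernel is $G_0=(H_0+z)\frac i4H^{(1)}_0(zr)$, so that
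\begin{equation}\label{free}
G_0(z;r\vec n)=i\sqrt{\frac{z}{2\pi ir}}\;e^{izr}\,\big[\Pi+O(1/|z|r)\big].
\end{equation}
The small parameter, the length scale and the complex energy are
\[
\delta=(\alpha/\epsilon^2)^{1/3},\qquad \ell=(\epsilon/\alpha^2)^{1/3},\qquad
z=\epsilon+i\beta,\quad \beta=\gamma/\ell ,
\]
where $\gamma>0$ is arbitrary but fixed. In the coordinates $x=r_1/\ell$, $y=r_2/(\delta\ell)$ one has $B=\alpha\,\xi(x,y)$, with $\xi$ a standard white noise. The same $\xi$ is used for all $\delta$.

The limit will be expressed through the Brownian sheet $W(x,y)=\int_0^x\!\int_0^y\xi$ and the Stratonovich equation
\begin{equation}\label{spde}
dv=-\tfrac i2\,p_y^2\,v\,dx-iv\circ d_xW(x,y),\qquad p_y=-i\partial_y .
\end{equation}
To define it, let $W_Q$ contain only the modes of $\xi$ with $Q^{-10}\le|k_y|\le Q$. Its increment across a distance $y$ has variance, per unit $x$,
\[
D_Q(y)=\int_{Q^{-10}\le|k|\le Q}\frac{1-\cos ky}{\pi k^2}\,dk\;\longrightarrow\;|y|\qquad(Q\to\infty).
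\]
For a Brownian field with a smooth stationary covariance in $y$, Eq.~(\ref{spde}) has a unique $L^2$ solution. Its norm is conserved, and its moments obey the closed equations given by It\^o's formula \cite{DP}. The field $W_Q$ is of this type, up to subtraction of its value at $y=0$, which only changes an overall phase. Denote the propagator by $U_Q(x,x')$, and write $s=x-x'$.

The moment $\rho=\langle v(y)\bar v(y')\rangle$ obeys
$\partial_x\rho=\frac i2(\partial_y^2-\partial_{y'}^2)\rho-\frac12D_Q(y-y')\rho$.
Integration along characteristics gives
\begin{equation}\label{weyl}
\big\langle U_Q^\dagger e^{i(ky+mp_y)}U_Q\big\rangle
=e^{i(ky+(m+ks)p_y)}\exp\Big(-\frac12\int_0^sD_Q(m+kt)\,dt\Big).
\end{equation}
At $k=0$, this shows that the momentum transfer has cumulants $O(sQ^{2j-1})$ of order $2j$. At $m=0$, it gives the position distribution. Thus, for $f\in C_c^\infty$ and $n\ge1$,
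\begin{equation}\label{mom}
\langle\|p_y^nU_Qf\|^2\rangle\le C(1+s)^nQ^{2n-1},\qquad
\langle\|yU_Qf\|^2\rangle\le C(1+s)^3Q .
\end{equation}
For $Q\le Q'\le2Q$, It\^o's formula yields
\[
\partial_x\langle(U_Qf,U_{Q'}f)\rangle=-\tfrac12\langle(U_Qf,(D_{Q'}-D_Q)U_{Q'}f)\rangle .
\]
Since $|D_{Q'}-D_Q|\le C(Q^{-1}+Q^{-10}y^2)$, it follows that $\langle\|U_Qf-U_{Q'}f\|^2\rangle\le C(1+s)^4/Q$. Summing over dyadic $Q$ shows that $U_Q$ converges strongly, in mean square, to a random isometry $U$. It satisfies (\ref{weyl}) with $|y|$ in place of $D_Q(y)$.

For two points with $x>x'$, put $m=(y-y')/s$. Let
\[
\Theta=\int_{x'}^{x}dt\int_0^{y'+m(t-x')}dw\;\xi(t,w)
\]
be the flux under their chord. Let $T$ be the unitary operator on random variables induced by the substitution $\xi(t,w)\to\xi(x'+t,\,y'+mt+w)$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm.

\medskip\noindent{\bf Theorem.} {\it There is a complex functional $Z(s)$ of $\xi$, with $\langle|Z(s)|^2\rangle=1$ for almost every $s>0$, such that for almost all $0<x'<x$ the operator $U(x,x')$ has the kernel
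\begin{equation}\label{kernel}
U(x,y;x',y')=\frac{e^{i(y-y')^2/2s-i\Theta}}{\sqrt{2\pi is}}\;TZ(s).
\end{equation}
For every $\gamma>0$,
\begin{equation}\label{main}
\lim_{\delta\to0}\;
\frac{\int_{2/\epsilon}^\infty r\,dr\,\big\langle|G_{\rm inv}(z;r\vec n,0)-Z(r/\ell)\,G_0(z;r\vec n)|^2\big\rangle}
{\int_{2/\epsilon}^\infty r\,dr\,|G_0(z;r\vec n)|^2}=0 .
\end{equation}}

Thus $Z$ is the on-axis amplitude of Eq.~(\ref{spde}) divided by its free value. It contains none of $\epsilon$, $\alpha$, $\gamma$. The proof occupies the next two sections.

\section{Wave packets in the ballistic regime}

Take units with $\epsilon=1$, so that $\alpha=\delta^3$, $\ell=\delta^{-2}$ and $\beta=\gamma\delta^2$. Fix the gauge by
\begin{equation}\label{gauge}
\Phi(\vec r)=-\int\frac{d^2q}{(2\pi)^2}\,\frac{\hat B(\vec q)}{q^2}
\big[e^{i\vec q\cdot\vec r}-1-i\vec q\cdot\vec r\;{\bf 1}_{q<\delta}\big].
\end{equation}
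Put $L=\delta^{-3}$, and let $\mathcal D$ be the disc $r\le3L$. Let $\theta$ be a cutoff equal to $1$ for $r\le L$ and to $0$ for $r\ge2L$. Let $\theta'$ equal $1$ for $r\le2L$ and $0$ outside $\mathcal D$. Both are chosen with gradients $O(\delta^3)$.

Write $Y\prec\delta^c$ if ${\rm Prob}(|Y|>\delta^{c'})\to0$ for every $c'<c$. For a field, $|Y|$ means its supremum over $\mathcal D$. The Gaussian fields below are H\"older continuous in mean square, with constants polynomial in $1/\delta$. By the Dudley and Borell inequalities, each is $\prec$ its largest standard deviation in $\mathcal D$, and the exceptional probability is smaller than any power of $\delta$. In particular, splitting $\Phi=\Phi_1+\Phi_2$ into the modes $q\le1/\delta$ and $q>1/\delta$ gives
\begin{equation}\label{sup}
\nabla\Phi_1\prec\delta^{3/2},\qquad \Phi_2\prec\delta^{5/2}.
\end{equation}

Approximate solutions will be converted into exact ones by the inequality
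\begin{equation}\label{res}
\|Rf-\psi\|\le\|(H-z)\psi-f\|/{\rm Im}\,z .
\end{equation}
Its first use is a stability estimate. Suppose that $\Phi'-\Phi=\phi_1+\phi_2$ with $|\nabla\phi_1|+|\phi_2|\le\kappa\le1$ in $\mathcal D$. If $|z|\le2$ and $f$ is supported in $r\le L$, then
\begin{equation}\label{stab}
\|R[\Phi']f-R[\Phi]f\|\le C\,\frac{\kappa+\delta^3}{{\rm Im}\,z}\,\big(\|R[\Phi]f\|+\|f\|\big).
\end{equation}
Indeed, let $\psi=\theta R[\Phi]f$ and $N=e^{\sigma_3\phi_2}$, and let $\vec a_1$ be the vector potential of $\phi_1$. By (\ref{comm}), $(H[\Phi]-z)\psi=f+O(\delta^3\|R[\Phi]f\|)$. Also
\[
(H[\Phi']-z)N^{-1}\psi=N(H[\Phi]-z-\vec\sigma\cdot\vec a_1)\psi+z(N-N^{-1})\psi .
\]
Applying (\ref{res}) to both operators gives (\ref{stab}).

Let $\chi(\vec r)$ be the integral of $\vec a$ along the broken line $0\to(r_1,0)\to\vec r$. Define the unitary map $(Vg)(\vec r)=\delta^{3/2}e^{ir_1}g(x,y)$. The aim of this section is to show that, for $f\in C_c^\infty(\{x>0\})$,
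\begin{equation}\label{packet}
\delta^2V^{-1}e^{-i\chi}R\,e^{i\chi}V(fe_+)\to ve_+,\qquad
v(x)=i\int_0^xe^{-\gamma(x-x')}U(x,x')f(x')\,dx' ,
\end{equation}
in $L^2(dx\,dy)$ and in probability. Both sides have norm at most $\|f\|/\gamma$, so the convergence then also holds in mean square.

Set
\[
Q=\delta^{-0.55},\qquad K=\delta^{-1.75}.
\]
A tilde will mark quantities built only from the modes of $\xi$ with $|k_x|\le K$ and $|k_y|\le Q$. All other modes have physical momentum $q\ge q_0=\delta Q$. The exponents are chosen so that these hard modes are negligible while the remaining ones are paraxial.

\medskip\noindent{\it Hard modes.} Let $g$ depend only on $\tilde\xi$, with $\|g\|\le1$ and support in $r\le L$. Then
\begin{equation}\label{hard}
\beta\,\|Rg-\tilde Rg\|\prec\delta^{0.025}.
\end{equation}
To prove this, note that by (\ref{sup}) and (\ref{stab}) the removal of $\Phi_2$ changes $\beta Rg$ by $\prec\delta^{1/2}$. Write $H[\Phi_1]=\tilde H-\vec\sigma\cdot\vec b$, where $\vec b$ is stationary and independent of $\tilde\xi$. Put
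\[
\psi=\beta\theta\tilde Rg,\qquad \psi_1=(H_0-1-i\delta^{3/2})^{-1}\,\vec\sigma\cdot\vec b\,\psi .
\]
Since $\|\psi\|\le1$, averaging over $\vec b$ gives
\[
\langle\|\psi_1\|^2\rangle\le\sup_{\vec p}\int_{q\ge q_0}\frac{d^2q}{(2\pi)^2}\,
\frac{\delta^3/q^2}{(|\vec p+\vec q|-1)^2+\delta^3}
\le\frac{C\delta^{3/2}}{q_0}=C\delta^{1.05}.
\]
Here the integral of $q^{-2}{\bf 1}_{q\ge q_0}$ over any circle is at most $C/q_0$, and the integral over the radius $|\vec p+\vec q|$ is at most $\pi\delta^{-3/2}$. The terms $\vec\sigma\cdot\vec b\,\psi$ cancel in
\begin{align*}
(H[\Phi_1]-z)(\psi+\theta'\psi_1)-\beta g
={}&\beta[H_0,\theta]\tilde Rg+[H_0,\theta']\psi_1\\
&+\big(i\delta^{3/2}-i\beta-\vec\sigma\cdot(\tilde{\vec a}+\vec b)\big)\theta'\psi_1 .
\end{align*}
By (\ref{sup}), the right side has norm $\prec\delta^{3/2}\delta^{0.525}=\delta^{2.025}$. Now (\ref{res}) gives (\ref{hard}).

The hard modes also drop out of $\chi$. Their contribution to the integral of $\vec a$ over a segment of length $\varrho=O(\delta^{-2})$ has variance at most
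\[
\int_{q\ge q_0}\frac{d^2q}{(2\pi)^2}\,\frac{\delta^3}{q^2}\,
\frac{4\sin^2(q_\parallel\varrho/2)}{q_\parallel^2}\le\frac{C\delta^3\varrho}{q_0}=O(1/Q).
\]
Hence $\chi-\tilde\chi\to0$ in probability at each fixed $(x,y)$.

\medskip\noindent{\it Soft modes.} Conjugation by $e^{i(\tilde W-\tilde\chi)}$ brings the smooth potential $\tilde{\vec a}$ to the form $(0,\partial_2\tilde W)$. After conjugation by $V$ as well, $\delta^{-2}(\tilde H-z)$ becomes, in the basis $e_\pm$,
\begin{equation}\label{matrix}
\mathcal M=\begin{pmatrix}p_x-i\gamma&\tilde P/\delta\\ \tilde P/\delta&\;-p_x-i\gamma-2/\delta^2\end{pmatrix},
\qquad p_x=-i\partial_x,\quad \tilde P=p_y-\partial_y\tilde W .
\end{equation}
Let $v_Q$ be defined like $v$ with $U_Q$ in place of $U$, and let it vanish for $x\le0$. Put $u=e^{iW_Q}v_Q$ and $P=p_y-\partial_yW_Q$. The phase cancels the noise term in (\ref{spde}), so $u$ is absolutely continuous in $x$ and
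\[
(p_x-i\gamma+\tfrac12P^2)u=e^{iW_Q}f .
\]
Since $P^nu=e^{iW_Q}p_y^nv_Q$, Eq.~(\ref{mom}) gives $\|P^nu\|\prec Q^{n-1/2}$ for $n\ge1$. Also $\|u\|\le\|f\|/\gamma$.

The field $\Delta=P-\tilde P$ contains only modes with $|k_y|\le Q$ and either $|k_x|>K$ or $|k_y|<Q^{-10}$. Its variance is at most $C(Q/K+|x|Q^{-10})$, and $|x|\le3/\delta$ in $\mathcal D$. Therefore
\[
\partial_y^j\Delta\prec Q^j\sqrt{Q/K},\qquad
\partial_x^i\partial_y^j\tilde\xi\prec K^iQ^j\sqrt{QK}.
\]
Define
\begin{align*}
u_1&=\tfrac12(\tilde P^2-P^2)u=\tfrac12\big(-2\Delta P+i\partial_y\Delta+\Delta^2\big)u,\\
u_2&=(p_x+\tfrac12\tilde P^2)u=i\gamma u+e^{iW_Q}f+u_1 .
\end{align*}
With norms restricted to $\mathcal D$, the Leibniz rule gives
\begin{equation}\label{leib}
\|\tilde P^{n+1}u\|\prec Q^{n+1/2},\qquad
\|\tilde P^nu_1\|\prec Q^n\delta^{0.05},\qquad
\|\tilde P^nu_2\|\prec Q^n\qquad(n\ge0),
\end{equation}
where $Q\sqrt{Q/K}=\delta^{0.05}$ was used.

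For the lower component of the spinor, take
\[
w=\tfrac\delta2\tilde Pu+\delta^3w_1,\qquad w_1=\tfrac18\tilde P^3u-\tfrac i4\tilde\xi u .
\]
As $[p_x,\tilde P]=i\tilde\xi$, one has $p_x\tilde Pu=-4w_1+\tilde Pu_2$. This leads to the identity
\[
\mathcal M\binom uw-\binom{e^{iW_Q}f}{0}
=\binom{u_1+\delta^2\tilde Pw_1}{-\frac\delta2\tilde Pu_2-i\gamma w-\delta^3p_xw_1}.
\]
Using (\ref{leib}) and $p_xu=u_2-\frac12\tilde P^2u$, the terms other than $u_1$ obey
\begin{align*}
\delta^2\|\tilde Pw_1\|&\prec\delta^2\big(Q^{7/2}+Q\sqrt{QK}\big)\prec\delta^{0.075},\\
\delta\|\tilde Pu_2\|+\|w\|&\prec\delta Q=\delta^{0.45},\\
\delta^3\|p_xw_1\|&\prec\delta^3\big(Q^5+(Q^2+K)\sqrt{QK}\big)\prec\delta^{0.1}.
\end{align*}
Multiplying $(u,w)$ by $\theta$ adds a residual $\prec\delta$. Since $\|\mathcal M^{-1}\|\le1/\gamma$, it follows that $\mathcal M^{-1}(e^{iW_Q}fe_+)-\theta ue_+\to0$ in probability.

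Finally, $v_Q\to v$ in mean square. At each $(x,y)$ one has $\theta\to1$, while $W_Q-\tilde W$ and $\chi-\tilde\chi$ tend to zero in probability. Dominated convergence removes these factors where they multiply the fixed functions $f$ and $v$. Together with (\ref{hard}) for $g\propto e^{i\tilde\chi}V(fe_+)$, this proves (\ref{packet}).

\section{Propagator of a point source}

Eq.~(\ref{packet}) controls only smeared values of $G$. It leaves room for an additional, rapidly varying scattered wave. To exclude such a wave, I show that a point source emits asymptotically no more intensity than it does in the clean system.

\medskip\noindent{\it An equivalent source.} The function $E=i\vec\sigma\cdot\vec r/2\pi r^2$ solves $H_0E=\delta^{(2)}$. Hence $Sg=M^{-1}[E*(M^{-1}g)]$ solves $HSg=g$ for compactly supported $g$. Take smooth cutoffs $\theta_1,\theta_2$ supported in $r<2$, with $\theta_1=1$ near the origin and $\theta_2=1$ on the support of $\theta_1$. Put
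\[
J_1=(z\theta_1+i\vec\sigma\cdot\nabla\theta_1)S\delta^{(2)},\qquad
J=(z\theta_2+i\vec\sigma\cdot\nabla\theta_2)SJ_1 .
\]
Then $J_1=O(1/r)$ and $J=O(1+|\ln r|)$, so $J\in L^2$. By (\ref{comm}),
\begin{equation}\label{param}
G(z;\cdot,0)=\theta_1S\delta^{(2)}+\theta_2SJ_1+RJ
\end{equation}
solves $(H-z)G=\delta^{(2)}$ and is square integrable at infinity. The same construction at other source points gives the kernel of $R$. It is continuous off the diagonal by elliptic regularity.

For $r>2$ one has $G=RJ$. Let $J_0$ be the value of $J$ at $\Phi=0$, $z=1$. On $r\le2$ the Gaussian field $\Phi$ is $\prec\delta^{3/2}$, and its supremum has uniformly bounded exponential moments. Thus $\langle\|J-J_0\|^2\rangle=O(\delta^{2.9})$, and
\begin{equation}\label{JJ}
\beta\langle\|R(J-J_0)\|^2\rangle=O(\delta^{0.9}).
\end{equation}

\medskip\noindent{\it Total intensity.} Consider
\[
\nu(z)={\rm Im}\,z\;\langle\|R(z)J_0\|^2\rangle=\langle{\rm Im}\,(J_0,R(z)J_0)\rangle .
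\]
This is the Poisson integral of a finite positive measure. By (\ref{free}) and (\ref{param}), its clean value tends to $1/2$ as $z\to1+i0$ vertically.

Eqs.~(\ref{sup}) and (\ref{stab}) compare $\nu$ with its clean value only when ${\rm Im}\,z\gg\delta^{3/2}$, whereas ${\rm Im}\,z=\gamma\delta^2$ is needed. Scale invariance of white noise bridges the gap: a change of energy is equivalent to a change of the amplitude of the weak field.

Let $\lambda=1+t$ with $|t|\le\delta^{1.2}$. Dilation gives
\[
\lambda\,\|R[\Phi](\lambda z)J_0\|=\|R[\Phi(\cdot/\lambda)](z)J_0^\lambda\|,\qquad
J_0^\lambda=\lambda^{-1}J_0(\cdot/\lambda).
\]
Since $E$ is homogeneous, $\vec r\cdot\nabla J_0\in L^2$, and so $\|J_0^\lambda-J_0\|\le C|t|$.

By (\ref{gauge}), $\Phi(\cdot/\lambda)$ has the law of $\lambda^{-1}\Phi$ plus a linear function with gradient $\prec\delta^{3/2}$. The linear function comes from moving the subtraction radius. It is a pure gauge, and removing it changes the source by $\prec\delta^{3/2}$. The difference $\lambda^{-1}\Phi-\Phi$ satisfies the hypothesis of (\ref{stab}) with $\kappa\prec\delta^{2.7}$. The exceptional events are negligible because $\|R\|\le1/\beta$. Altogether,
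\[
\big|\sqrt{\lambda\nu(\lambda z)}-\sqrt{\nu(z)}\big|
\le C\delta^{0.6}\big(\sqrt{\nu(z)}+1\big)+C\delta^{1.2}/\sqrt\beta ,
\]
and the last term is $O(\delta^{0.2})$. Comparing Poisson kernels also gives $\nu(\lambda z)=(1+O(t))\,\nu(z+t)$.

Now take $\beta'=\delta^{1.4}$ in the identity
\[
\nu(z+i\beta')=\frac1\pi\int\frac{\beta'\,dt}{t^2+\beta'^2}\;\nu(z+t).
\]
The window $|t|\le\delta^{1.2}$ carries weight $1-o(1)$, and $\nu\ge0$ outside it. Hence $\limsup\nu(z)\le\limsup\nu(z+i\beta')$. Since $\beta'\gg\delta^{3/2}$, the right side equals $1/2$ by (\ref{stab}).

Define $X_\delta(s)$ for $s>2\delta^2$ by
\[
G_{\rm inv}(z;s\ell\vec n,0)=i\delta\,(2\pi is)^{-1/2}e^{is/\delta^2}X_\delta(s),
\]
and set it to zero for smaller $s$. Rotation invariance, (\ref{JJ}) and the bound on $\nu$ give
\begin{equation}\label{norm}
\limsup_{\delta\to0}\int_0^\infty\langle|X_\delta|^2\rangle\,ds
=\limsup_{\delta\to0}\frac\beta\gamma\int_{r>2}\langle|G|^2\rangle\,d^2r\le\frac1{2\gamma}.
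\end{equation}

\medskip\noindent{\it Identification of the limit.} By (\ref{norm}), every sequence $\delta\to0$ has a subsequence along which $X_\delta$ converges weakly to some $X$ in $L^2(ds\times{\rm Prob})$.

Consider points with $s=x-x'>0$. Their chord makes the angle $\vartheta=\arctan(\delta m)$ with $\vec n$, and its length is $\ell s_\delta$ with $s_\delta=s\sqrt{1+\delta^2m^2}$. By Stokes' theorem,
\[
\int_{\vec r\,'}^{\vec r}\vec a\cdot d\vec l-\chi(\vec r)+\chi(\vec r\,')=-\Theta .
\]
Covariance of $G_{\rm inv}$ then shows that the operator on the left of (\ref{packet}) has the kernel
\begin{equation}\label{Kd}
\frac{i\,e^{i(s_\delta-s)/\delta^2-i\Theta}}{\sqrt{2\pi is_\delta}}\;
e^{-i\vartheta\sigma_3/2}\,\big[T_\delta X_\delta(s_\delta)\big]\,e^{i\vartheta\sigma_3/2}.
\end{equation}
Here $T_\delta$ is induced by the rigid motion, which in scaled coordinates is
\[
(t,w)\mapsto\big(x'+t\cos\vartheta-\delta w\sin\vartheta,\;\;y'+t\delta^{-1}\sin\vartheta+w\cos\vartheta\big).
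\]
These maps preserve area and converge to the shear that defines $T$. Hence $T_\delta^{\pm1}\to T^{\pm1}$ strongly. Also $(s_\delta-s)/\delta^2\to(y-y')^2/2s$.

Pair (\ref{Kd}) with a bounded random variable, with the source $fe_+$, and with a smooth compactly supported test spinor lying strictly to the right of $f$. Use $x',y',m,s_\delta$ as integration variables, and move $T_\delta$ onto the other factors. The result is the scalar product of $X_\delta$ with a strongly convergent vector, so the limit can be taken.

Comparison with (\ref{packet}) shows that $X(s)e_+=e^{-\gamma s}Z(s)e_+$, where $Z$ is a scalar satisfying (\ref{kernel}). That relation determines $Z$ from $U$. Hence $Z$ depends neither on $\gamma$ nor on the subsequence.

To find its norm, compute the mean squared Hilbert--Schmidt norm of $\varphi_2U\varphi_1$ for real $\varphi_{1,2}\in C_c^\infty(\mathbb R)$. By (\ref{kernel}) it equals
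\[
\langle|Z(s)|^2\rangle\,\|\varphi_1\|^2\|\varphi_2\|^2/2\pi s .
\]
On the other hand, (\ref{weyl}) with $m=0$ gives $\langle U^\dagger\varphi_2^2U\rangle=U_0^\dagger(c_s*\varphi_2^2)U_0$. Here $U_0=e^{-isp_y^2/2}$, and $c_s$ is the probability density with Fourier transform $e^{-s^2|k|/4}$. The same norm therefore equals $\|\varphi_1\|^2\|\varphi_2\|^2/2\pi s$, and so $\langle|Z|^2\rangle=1$.

It follows that $Xe_+$ alone has squared norm $1/2\gamma$, which exhausts the bound (\ref{norm}). Hence $Xe_-=0$, the norms converge, and the weak convergence is strong:
\begin{equation}\label{strong}
X_\delta\to e^{-\gamma s}Z(s)\,\Pi\qquad\text{in }L^2(ds\times{\rm Prob}).
\end{equation}
In view of (\ref{free}), this is (\ref{main}). The theorem is proved.

\section{Averaged propagator and products of Green functions}

It\^o's formula gives $\langle U_Q\rangle=\exp[-\frac s2(ip_y^2+D_Q)]$. By the Trotter--Kato theorem,
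\[
\langle U\rangle=e^{-s\mathcal A},\qquad \mathcal A=\tfrac12(ip_y^2+|y|).
\]
The enclosed area thus acts as an imaginary potential, as in Refs.~\cite{AI,KM,GM}, rather than as the imaginary mass used in Ref.~\cite{KY}.

By (\ref{kernel}), the kernel of $\langle U\rangle$ is continuous in $y,y'$ and bounded by $(2\pi s)^{-1/2}$. Its Laplace transform is the Green function of $\mathcal A+\gamma$. For a source at $y'=0$, the latter is proportional to ${\rm Ai}(e^{-i\pi/6}(|y|+2\gamma))$. The jump of the derivative at the origin fixes the coefficient, and
\[
\int_0^\infty\frac{e^{-\gamma s}\langle Z(s)\rangle}{\sqrt{2\pi is}}\,ds
=-e^{-i\pi/3}\,\frac{{\rm Ai}(2e^{-i\pi/6}\gamma)}{{\rm Ai}'(2e^{-i\pi/6}\gamma)} .
\]
Let $-\mu_n$ be the zeros of ${\rm Ai}'$, with $\mu_1\approx1.019$. The eigenfunction expansion of the Neumann Airy operator on a half-line gives $-{\rm Ai}(t)/{\rm Ai}'(t)=\sum_n[\mu_n(t+\mu_n)]^{-1}$. Inverting term by term,
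\begin{equation}\label{airy}
\langle Z(s)\rangle=F(s)=\sqrt{\pi cs}\,\sum_{n\ge1}\frac{e^{-c\mu_ns}}{\mu_n},\qquad c=\tfrac12e^{i\pi/6}.
\end{equation}
This is the analytic continuation of the known Laplace transform of the absolute area of a Brownian bridge \cite{SR}. The function $F(r/\ell)$ decays exponentially on the length
\begin{equation}
l=\frac{4}{\sqrt3\,\mu_1}\,\frac{\epsilon^{1/3}}{\alpha^{2/3}},
\end{equation}
which is smaller than $8\epsilon/\pi\alpha$ by a factor of order $\delta$.

The spectral function requires control of large $s$. Let $I(\varrho)=\int_{r>\varrho}|G|^2d^2r$. For $\varrho>2$, Eq.~(\ref{comm}) identifies $2\beta I$ with the outgoing current, which is at most $-I'$. Hence $\int_s^\infty\langle|X_\delta|^2\rangle\le Ce^{-2\gamma s}$, and so $\langle X_\delta\rangle$ also converges in $L^1(ds)$.

Let $\bar G(z,\vec p)$ be the Fourier transform of $\langle G_{\rm inv}\rangle$, taken at $p=\epsilon-\omega/\ell$. By rotation covariance, the angular integral produces Bessel functions of orders $0$ and $1$. Replacing them by their leading asymptotics, and dropping the disc $r\le2$, costs $O(1/\delta)=o(\ell)$ by the Cauchy--Schwarz inequality. The term oscillating as $e^{i(\epsilon+p)r}$ is $o(\ell)$ by the Riemann--Lebesgue lemma. What remains is
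\begin{equation}\label{line}
\lim_{\delta\to0}\frac{{\rm tr}\,\bar G(z,\vec p)}{\ell}
=i\int_0^\infty e^{(i\omega-\gamma)s}F(s)\,ds
=\frac{i\pi\sqrt c}{2}\sum_{n\ge1}\frac1{\mu_n\,(c\mu_n+\gamma-i\omega)^{3/2}} .
\end{equation}
The imaginary part is the line shape, and it stays smooth as $\gamma\to0$. A line of width $\alpha/\epsilon$ would instead appear in these variables as the bare pole $i/(\gamma-i\omega)$. The width found in Ref.~\cite{KY} is therefore excluded.

The straight contour is essential. Replacing it by a bent polygon of fixed shape multiplies $X_\delta$ by $e^{i\phi}$, where $\phi$ is a linear functional of $\xi$ with variance of order $\alpha r^2=s^2/\delta$. Such a factor tends weakly to zero in $L^2({\rm Prob})$. By (\ref{strong}), the averaged amplitude for the bent contour tends to zero instead of $F$.

Because (\ref{main}) holds in mean square, it also determines products. Below, $\simeq$ denotes equality up to a relative error that vanishes in $L^1(r\,dr)$ on $r>2/\epsilon$. Write $G^R=G(z)$ and $G^A=G(\bar z)$. First,
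\begin{equation}\label{RA}
\langle{\rm tr}\,G^R(\vec r,0)G^A(0,\vec r)\rangle=\langle|G^R(\vec r,0)|^2\rangle
\simeq\frac{\epsilon}{2\pi r}\,e^{-2\beta r}.
\end{equation}
The decay of $F$ therefore involves no loss of intensity. The variance of $Z$ is $1-|F|^2$, and at large $s$ the fluctuating part carries all of the intensity.

Next, take two energies $\epsilon_1$ and $\epsilon_2=k\epsilon_1$, with $k$ fixed. In the coordinates of the first energy, the limit for the second is Eq.~(\ref{spde}) with the same $W$ and with $p_y^2/k$ in place of $p_y^2$. The reversed kernels are
\[
G^R[B](0,\vec r)=\sigma_2\,G^R[-B](\vec r,0)^T\sigma_2,\qquad
G^A(0,\vec r)=G^R(\vec r,0)^\dagger ,
\]
where the first relation follows from $\sigma_2\overline{H[\Phi]}\sigma_2=H[-\Phi]$. In both cases the second particle has the opposite charge, and the Wilson factors cancel. As before, It\^o's formula gives the averaged two-particle propagator
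\[
\exp\Big[-\frac s2\Big(ip_{y_1}^2\pm\frac ik\,p_{y_2}^2+|y_1-y_2|\Big)\Big],
\]
with the upper sign for $RR$ and the lower for $RA$. By (\ref{kernel}) its kernel is continuous, so it can be evaluated at the origin.

Take $k>1$ in the $RA$ case. The centre of mass then separates and moves freely. Rescaling $y_1-y_2$ turns the relative generator into $(1\pm1/k)^{1/3}\mathcal A$. Therefore
\begin{equation}\label{two}
\big\langle G^R_{\epsilon_1}(\vec r,0)\otimes G^{R,A}_{\epsilon_2}(0,\vec r)\big\rangle
\simeq G^R_{0,\epsilon_1}(\vec r)\otimes G^{R,A}_{0,\epsilon_2}(-\vec r)\;
F\Big(r\alpha^{2/3}\big(\epsilon_1^{-1}\pm\epsilon_2^{-1}\big)^{1/3}\Big).
\end{equation}
At equal energies the $RR$ product is damped by $F(2^{1/3}r/\ell)$. Its decay rate is $2^{1/3}$ times the one-particle rate, where Ref.~\cite{KY} found a factor of two. This rate agrees with the non-relativistic calculation of Ref.~\cite{GM}.

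\section{Summary}

At distances of order $\ell=\epsilon^{1/3}\alpha^{-2/3}$, the gauge-invariant Dirac propagator in a white-noise RMF approaches the free propagator times the random amplitude $Z(r/\ell)$. The convergence (\ref{main}) compares the two in the same realization of the field. It therefore fixes the limiting distribution of modulus and phase, jointly for several energies, as well as all first and second moments. The averaged propagator (\ref{airy}), the line shape (\ref{line}) and the products (\ref{RA}), (\ref{two}) are consequences.

The limit is taken at a level broadening $\gamma/\ell$, with $\gamma$ arbitrarily small but fixed, and it holds after integration over distance. It makes no claim about distances of order the transport length $\epsilon/\alpha$, or about localization at low energies.

\end{document}
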